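\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\nV}{\mathsf{V}}
\newcommand{\nE}{\mathsf{E}}

\title{A short proof of the near--optimal spectral gap\\ for random permutations acting on $k$--tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cassidy's theorem that the Schreier graph of $r>1$ random permutations, acting on $k$--tuples of distinct elements of $[n]$, has a near--optimal spectral gap with high probability when $k\le n^{\alpha}$. The proof covers every $\alpha<\frac1{12}$, which includes the original range $\alpha<\frac1{20}$. It gives strong convergence, uniformly over the corresponding irreducible representations of $S_n$.

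We also reprove the bound $O(n^{-k})$ for the expected stable irreducible character of a non--power word, using one polytabloid, a sign--reversing involution and a count of edges. Strong convergence then follows by taking a high moment of one explicit element of the group algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Random regular graphs and word maps}

Fix an integer $r>1$. For a finite $2r$--regular graph $G$, let $\Lambda(G)$ be the norm of its adjacency matrix on the orthogonal complement of the constant functions. The Alon--Boppana bound says that $\Lambda(G)\ge2\sqrt{2r-1}-o(1)$ as the number of vertices grows. Friedman \cite{Friedman}, settling a conjecture of Alon \cite{Alon}, showed that the Schreier graph of $r$ random permutations of $[n]$ attains this bound up to $o(1)$ with high probability.

The same permutations act on the set $[n]_k$ of $k$--tuples of distinct elements of $[n]$. Call the resulting random Schreier graph $G_{n,r,k}$. As $k$ runs from $1$ to $n$, it passes from Friedman's model to a random Cayley graph of $S_n$. For fixed $k$, a uniform spectral gap was found in \cite{FJRST}. The near--optimal gap is due to Bordenave and Collins \cite{BC} for $k=2$, and to Chen, Garza--Vargas, Tropp and van Handel \cite{CGTvH} for every fixed $k$. Cassidy \cite{Cassidy} then proved the following theorem for $\alpha<\frac1{20}$.

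\begin{thm}\label{thm:graph}
Let $0<\alpha<\frac1{12}$ and let $1\le k_n\le n^{\alpha}$. For every $\epsilon>0$,
\[
\Prob\left[\Lambda(G_{n,r,k_n})\le2\sqrt{2r-1}+\epsilon\right]\overset{n\to\infty}{\longrightarrow}1.
\]
\end{thm}

Our purpose is to give a simple proof of this result and of the two theorems behind it. The first of these concerns word maps. Let $F_r=\langle x_1,\dots,x_r\rangle$ be the free group, and let $\phi_n\in\hom(F_r,S_n)$ be uniformly random. For a Young diagram $\lambda\vdash k$, put $\lambda^+(n)=(n-k,\lambda)$.

\begin{thm}[Cassidy]\label{thm:word}
Suppose that $w\in F_r$ is neither the identity nor a proper power. For fixed $k\ge1$ and $\lambda\vdash k$,
\[
\E\left[\chi^{\lambda^+(n)}(\phi_n(w))\right]=O\left(\frac1{n^k}\right)=O\left(\frac1{\dim\chi^{\lambda^+(n)}}\right).
\]
\end{thm}

The case $k=1$ goes back to Nica \cite{Nica} and Linial and Puder \cite{LP}. Bounds in terms of the primitivity rank of $w$ were obtained in \cite{PP,HP}. Cassidy's proof uses Schur--Weyl--Jones duality, a projection formula from \cite{CassidyProj}, the Weingarten calculus, and an extension of the $w$--cycles theorem of Louder and Wilton \cite{LW} and Helfer and Wise \cite{HW}. Puder and Shomroni \cite{PS} have since found a different exact formula for the expectation. Ta Shma \cite{TaShma}, starting from Cassidy's formula, has improved the exponent for generic words. The proof below uses neither formula.

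\subsection{Strong convergence}

For $z\in\C[F_r]$, let $\|z\|_{\red}$ be the operator norm of $z$ in the left regular representation. For $\mu\vdash n$, let $\rho^\mu$ be the corresponding irreducible representation of $S_n$, and put $\pi^\mu=\rho^\mu\circ\phi_n$. Let $\pi_{n,k}$ be the representation of $F_r$, through $\phi_n$, on the orthogonal complement of the $S_n$--invariant vectors in $(\C^n)^{\otimes k}$. The next theorem is also due to Cassidy for $\alpha<\frac1{20}$.

\begin{thm}\label{thm:strong}
Let $0<\alpha<\frac1{12}$, $z\in\C[F_r]$ and $\epsilon>0$. With probability tending to $1$ as $n\to\infty$,
\[
\Big|\,\|\pi^\mu(z)\|-\|z\|_{\red}\Big|<\epsilon\qquad\text{for all $\mu\vdash n$ with $1\le n-\mu_1\le n^\alpha$}.
\]
On this event, also $\sup_{1\le k\le n^\alpha}\big|\,\|\pi_{n,k}(z)\|-\|z\|_{\red}\big|<\epsilon$.
\end{thm}

As in \cite{Cassidy} and \cite[Theorem 5.8]{vH}, this can be restated in terms of dimension.

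\begin{cor}\label{cor:dim}
For any fixed $C>0$, the first conclusion of Theorem \ref{thm:strong} holds simultaneously for all $\rho^\mu$ of dimension at most $C\exp(n^\alpha)$, other than the trivial and sign representations.
\end{cor}

The sign representation has to be left out, since $\sgn\circ\phi_n$ is trivial with probability $2^{-r}$.

\subsection{Overview of paper}

The results we quote are collected in \S\ref{sec:background}. They are the basic properties of Specht modules, the inequalities of Haagerup and of the Markov brothers, and Kesten's value for the norm of the regular tree. Everything else is proved here. In \S\ref{sec:strong} we deduce Theorems \ref{thm:graph} and \ref{thm:strong} from a precise form of Theorem \ref{thm:word}, which is proved in \S\ref{sec:word}.

There are two simplifications.
\begin{itemize}
\item The expected normalized character is a single matrix coefficient of a polytabloid (Lemma \ref{lem:psi}). All the cancellation in it comes from composing one generator with a transposition (Lemma \ref{lem:cancel}). This replaces the partition algebra, the projection formula and the Weingarten calculus.
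\item We replace $z$ by an element that detects the same outliers, is a positive contraction in every unitary representation, and has very small reduced norm (Lemma \ref{lem:amplify}). In a high power of this element, the proper powers can be discarded using only the trivial bound on characters. So we need no asymptotic expansion, no smooth test functions and no temperedness criterion.
\end{itemize}

The other ideas are borrowed. The strategy of feeding Theorem \ref{thm:word} into the polynomial method of \cite{CGTvH} is Cassidy's, and follows the work of Magee and de la Salle \cite{MdlS} on unitary groups. Lemma \ref{lem:markov} is the interpolation argument of \cite{CGTvH}; compare \cite[Lemma 4.2]{MdlS}. Lemma \ref{lem:powers} is a form of \cite[Proposition 6.1]{MdlS}, which builds on \cite{CGTvH}. The use of Haagerup's inequality to pass to non--negative coefficients is also from \cite{MdlS}. Summing over patterns, as in \S\ref{sec:patterns}, is the method of \cite{Nica,LP}. Stackings and their existence are due to Louder and Wilton \cite{LW}. Lemma \ref{lem:count} is their count of highest edges, carried out for paths rather than cycles; a related extension appears in \cite{Cassidy}.

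The exponent $\frac1{12}$ is a by--product of having a common denominator whose degree is linear in the word length. We have not tried to optimize it, for instance with the sharper interpolation of \cite{CGvH}.

\section{Background}\label{sec:background}

\subsection*{A note on notation}

We write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$. The identity of $F_r$ is $e$, and $|w|$ is the reduced length of $w$. The trace is $\operatorname{Tr}$, and $\operatorname{tr}$ is the trace divided by the dimension.

\subsection{Symmetric group}\label{sec:Sn}

The following facts can be found in \cite[Chapter 2]{Sagan}. A \emph{tableau} $T$ of shape $\mu\vdash n$ is a bijective filling of $\mu$ by $[n]$. Its \emph{tabloid} $\{T\}$ records only which row each entry lies in. The tabloids are an orthonormal basis of a permutation representation $M^\mu$. If $H$ is the group of permutations preserving each column of $T$, the \emph{polytabloid} of $T$ is
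\[
e_T=\sum_{h\in H}\sgn(h)\,h\{T\},
\]
and the tabloids in this sum are distinct. The polytabloids span the irreducible representation $(\rho^\mu,V^\mu)$. Its character $\chi^\mu$ is real, and its dimension $d_\mu$ is the number of standard tableaux of shape $\mu$. Transposing $\mu$ tensors $V^\mu$ with the sign representation. If $V^\mu$ occurs in $M^\nu$, then $\mu_1\ge\nu_1$.

Let $\lambda\vdash k$ and $n\ge2k$. A tabloid of shape $\lambda^+(n)$ is determined by the positions of its $k$ entries below the first row, so
\begin{equation}\label{eq:dim}
d_{\lambda^+(n)}\le n^k.
\end{equation}

\subsection{Norms on the group algebra}

Write elements of $\C[F_r]$ as $y=\sum_wy(w)w$, and put $y^*=\sum_w\overline{y(w)}w^{-1}$ and $|y|=\sum_w|y(w)|w$. Let $\C_{\le q}[F_r]$ be the span of the words of length at most $q$. We use the $\ell^1$ and $\ell^2$ norms of the coefficients, and also
\[
\|y\|_+\overset{\mathrm{def}}{=}\big\|\,|y|\,\big\|_{\red}.
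\]
On elements with non--negative coefficients, $\|\cdot\|_{\red}$ is increasing in the coefficients. Hence $\|\cdot\|_+$ is subadditive and submultiplicative. Also $\|y\|_2\le\|y\|_{\red}\le\|y\|_+$.

Haagerup's inequality \cite[Lemma 1.4]{Haagerup} states that $\|y\|_{\red}\le(j+1)\|y\|_2$ if $y$ is supported on words of length exactly $j$. Applying it to the pieces of $|y|$ and using Cauchy--Schwarz gives
\begin{equation}\label{eq:haagerup}
\|y\|_+\le(q+1)^{3/2}\|y\|_2\le(q+1)^{3/2}\|y\|_{\red}\qquad\text{for }y\in\C_{\le q}[F_r].
\end{equation}

\subsection{Polynomials and random walks}

The Markov brothers' inequality \cite[Chapter 5]{BE} states that, for a real polynomial $p$ of degree at most $D$ and $1\le m\le D$,
\begin{equation}\label{eq:markov}
\sup_{[0,\delta]}|p^{(m)}|\le\frac{(2D^2/\delta)^m}{(2m-1)!!}\,\sup_{[0,\delta]}|p|.
\end{equation}

\begin{lem}\label{lem:markov}
Let $p(t)$ be a real polynomial of degree at most $D$ that is divisible by $t^m$, where $1\le m\le D$. Suppose that $|p(1/N)|\le M$ for all integers $N\ge2D^2$. Then, for $n\ge2D^2$,
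\[
|p(1/n)|\le2M\left(\frac{16D^4}{m^2n}\right)^m.
\]
\end{lem}

\begin{proof}
Let $\delta=1/(2D^2)$ and $K=\sup_{[0,\delta]}|p|$. By \eqref{eq:markov}, $|p'|\le K/\delta^2$ on $[0,\delta]$. Every point of this interval is within $\delta^2/2$ of some $1/N$ with $N\ge2D^2$. So $K\le M+K/2$, that is, $K\le2M$. Taylor's theorem at $0$ and \eqref{eq:markov} now give
\[
|p(1/n)|\le\frac{2M\,(4D^4/n)^m}{m!\,(2m-1)!!}.
\]
Finally, $m!\,(2m-1)!!=(2m)!/2^m\ge(m^2/4)^m$, since $(2m)!\ge(2m/\mathrm{e})^{2m}$ and $\mathrm{e}^2<8$.
\end{proof}

Let $\Pow=\{u^d:u\in F_r,\ d\ge2\}$ be the set consisting of the proper powers and the identity.

\begin{lem}\label{lem:powers}
For each $L\ge1$ there is a constant $C_L$ such that, for all $x\in\C_{\le L}[F_r]$ and $b\ge1$,
\[
\sum_{w\in\Pow}|x^b(w)|\le C_L(b+1)^5\|x\|_+^b.
\]
\end{lem}

\begin{proof}
We may replace $x$ by $|x|$. Let $B$ be the sum of all words of length at most $L$, and put $y_j=Bx^jB$. Then $\|y_j\|_2\le\|y_j\|_{\red}\le\|B\|_1^2\|x\|_+^j$.

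Each $w\in\Pow$ of length at most $bL$ is a product, without cancellation, of five possibly trivial factors
\[
w=a\cdot c\cdot c\cdot c^{d-2}\cdot a^{-1},\qquad2\le d\le bL+1.
\]
Let $e=h_0,h_1,\dots,h_5=w$ be the partial products of these factors. Consider a factorization $w=u_1\cdots u_b$ with every $|u_t|\le L$, and put $g_t=u_1\cdots u_t$. Set $t_0=0$ and $t_5=b$. For $1\le i\le4$, let $t_i$ be the first $t\ge0$ for which the reduced word $g_t$ begins with $h_i$. Then $t_0\le\dots\le t_5$. Since the Cayley graph is a tree and each step has length at most $L$, we have $|h_i^{-1}g_{t_i}|\le L$ for all $i$. So the $i$th factor $h_{i-1}^{-1}h_i$ is obtained from $u_{t_{i-1}+1}\cdots u_{t_i}$ by multiplying on each side by a word of length at most $L$. Therefore
\[
x^b(w)\le\sum_{b_1+\dots+b_5=b}y_{b_1}(a)\,y_{b_2}(c)\,y_{b_3}(c)\,y_{b_4}(c^{d-2})\,y_{b_5}(a^{-1}).
\]
Bound $y_{b_4}(c^{d-2})$ by $\|y_{b_4}\|_2$, and sum over $a$ and over $c$ using Cauchy--Schwarz. Each choice of $d,b_1,\dots,b_5$ contributes at most $\|B\|_1^{10}\|x\|_+^b$, and there are at most $bL(b+1)^4$ choices.
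\end{proof}

\subsection{Schreier graphs}

If $F_r$ acts on a finite set $X$, the Schreier graph has vertex set $X$ and an edge labeled $x_j$ with \emph{tail} $u$ and \emph{head} $x_ju$, for each $u\in X$ and $j\in[r]$. After forgetting directions, its adjacency matrix is the action of $z_0=\sum_j(x_j+x_j^{-1})$ on $\C^X$. Kesten \cite{Kesten} showed that $\|z_0\|_{\red}=2\sqrt{2r-1}$.

\subsection{Word maps}

For $\lambda\vdash k$, $n\ge2k$ and $y\in\C[F_r]$, define
\[
\theta_{\lambda,n}(y)\overset{\mathrm{def}}{=}\E\left[\operatorname{tr}\pi^{\lambda^+(n)}(y)\right].
\]
For a word $w$, this is the expectation in Theorem \ref{thm:word} divided by $d_{\lambda^+(n)}$. It lies in $[-1,1]$, and is unchanged when $w$ is conjugated or inverted.

\section{Proof of Theorem \ref{thm:strong} from the character bound}\label{sec:strong}

The only fact about random permutations used in this section is the following, which we prove in \S\ref{sec:word}.

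\begin{thm}\label{thm:poly}
Let $k,q\ge1$ and $\lambda\vdash k$. Put
\[
D=rkq,\qquad Q(t)=\prod_{j=0}^{kq-1}(1-jt)^r.
\]
For every $w\notin\Pow$ with $|w|\le q$, there is a real polynomial $p_w(t)$ of degree at most $D$, divisible by $t^{2k}$, such that
\[
\theta_{\lambda,n}(w)=\frac{p_w(1/n)}{Q(1/n)}\qquad\text{for all }n\ge D.
\]
\end{thm}

We first extend this from words to contractions.

\begin{prop}\label{prop:moment}
Keep the notation of Theorem \ref{thm:poly}. Let $y=y^*\in\C_{\le q}[F_r]$ satisfy $\|\pi(y)\|\le1$ for every finite dimensional unitary representation $\pi$. Suppose that $\kappa=\sum_{w\in\Pow}|y(w)|$ is at most $1$. Then, for $n\ge2D^2$,
\[
|\theta_{\lambda,n}(y)|\le\kappa+6\left(\frac{4D^4}{k^2n}\right)^{2k}.
\]
\end{prop}

\begin{proof}
The polynomial $p=\sum_{w\notin\Pow}y(w)p_w$ is real, because $y=y^*$ and $p_w=p_{w^{-1}}$. For all integers $N\ge2D^2$,
\[
\left|\theta_{\lambda,N}(y)-\frac{p(1/N)}{Q(1/N)}\right|\le\kappa
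\qquad\text{and}\qquad
1\ge Q(1/N)\ge1-\frac{r(kq)^2}{2N}\ge\frac34.
\]
Since $|\theta_{\lambda,N}(y)|\le1$, it follows that $|p(1/N)|\le2$. Apply Lemma \ref{lem:markov} with $m=2k$ and $M=2$, and use the two inequalities again at $N=n$.
\end{proof}

Next we construct the element whose moments we will take. The polynomial in the proof is a classical approximation to a step function.

\begin{lem}\label{lem:amplify}
Let $z\in\C[F_r]$, $t>\|z\|_{\red}$ and $\eta>0$. There is $x=x^*\in\C[F_r]$ with $\|x\|_+\le\eta$ such that, for every finite dimensional unitary representation $\pi$,
\[
0\le\pi(x)\le1,\qquad\text{and}\qquad\|\pi(z)\|\ge t\ \implies\ \|\pi(x)\|\ge\tfrac12.
\]
\end{lem}

\begin{proof}
Rescale $z$ and $t$ together so that $\|z\|_1\le1$ and $t\le1$. For a large integer $m$, put
\[
u=(z^*z)^m,\qquad a=\lceil t^{-2m}\rceil,\qquad x=1-(1-u)^a.
\]
We have $0\le\pi(u)\le1$, and hence $0\le\pi(x)\le1$. If $\|\pi(z)\|\ge t$, then $\pi(u)$ has an eigenvalue at least $t^{2m}$. So $\pi(x)$ has an eigenvalue at least $1-(1-t^{2m})^a\ge1-\exp(-1)>\frac12$.

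Suppose that $z\in\C_{\le q}[F_r]$. By \eqref{eq:haagerup},
\[
a\|u\|_+\le2(2mq+1)^{3/2}\left(\frac{\|z\|_{\red}}t\right)^{2m}\overset{m\to\infty}{\longrightarrow}0.
\]
By the binomial theorem, $\|x\|_+\le(1+\|u\|_+)^a-1\le\exp(a\|u\|_+)-1$. This is at most $\eta$ once $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\mathcal{Y}_n$ be the set of $\mu\vdash n$ with $1\le n-\mu_1\le n^\alpha$.

\emph{Upper bound.} Choose $\delta>0$ with $12\alpha+\delta<1$. Let $x\in\C_{\le L}[F_r]$ be given by Lemma \ref{lem:amplify}, with $t=\|z\|_{\red}+\epsilon$ and $\eta=2^{-1-2/\delta}$. Below, $C$ denotes constants that do not depend on $n$, $k$ or $\lambda$, and $n$ is large independently of $k$ and $\lambda$.

Let $\mu=\lambda^+(n)\in\mathcal{Y}_n$, where $\lambda\vdash k$. Put
\[
b=\lceil\delta k\log_2n\rceil,\qquad y=x^b,\qquad q=bL.
\]
Then $D=rkq\le Ck^2\log n$, so $2D^2\le n$. By Lemma \ref{lem:powers},
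\[
\sum_{w\in\Pow}|y(w)|\le C_L(b+1)^5\eta^b\le(2\eta)^b\le n^{-2k}.
\]
Proposition \ref{prop:moment} therefore gives
\[
\theta_{\lambda,n}(y)\le\left(\frac{Ck^6\log^4n}n\right)^{2k}.
\]
The operator $\pi^\mu(y)$ is positive semidefinite, and its trace is at least $2^{-b}$ whenever $\|\pi^\mu(z)\|\ge t$. Using \eqref{eq:dim} and $2^b\le2n^{\delta k}$, we get
\[
\Prob\big[\|\pi^\mu(z)\|\ge t\big]\le2^bd_\mu\,\theta_{\lambda,n}(y)\le\left(\frac{Ck^{12}\log^8n}{n^{1-\delta}}\right)^k.
\]
There are at most $2^k$ diagrams $\lambda\vdash k$, and $k\le n^\alpha$. Hence
\begin{equation}\label{eq:upper}
\Prob\left[\max_{\mu\in\mathcal{Y}_n}\|\pi^\mu(z)\|\ge\|z\|_{\red}+\epsilon\right]\le\sum_{k\ge1}\left(\frac{C\log^8n}{n^{1-\delta-12\alpha}}\right)^k\overset{n\to\infty}{\longrightarrow}0.
\end{equation}

\emph{Lower bound.} This follows from \eqref{eq:upper} by averaging over conjugates, in the manner of Powers \cite{Powers}; compare \cite[Lemma 5.14]{MdlS}. Let $w\ne e$ be cyclically reduced and let $j\ge1$. There are at least $2^j$ reduced words $a$ of length $j$ for which $awa^{-1}$ is reduced as written. Let $y_j$ be the average of these distinct conjugates. By \eqref{eq:haagerup},
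\[
\|y_j\|_{\red}\le(2j+|w|+1)^{3/2}\,2^{-j/2}\overset{j\to\infty}{\longrightarrow}0.
\]
We have $|\operatorname{tr}\pi^\mu(w)|=|\operatorname{tr}\pi^\mu(y_j)|\le\|\pi^\mu(y_j)\|$. So \eqref{eq:upper}, applied to $y_j$ for large fixed $j$, shows that $\max_{\mu\in\mathcal{Y}_n}|\operatorname{tr}\pi^\mu(w)|\to0$ in probability. By conjugation invariance, this holds for all $w\ne e$. Thus, for each fixed $m$,
\[
\|\pi^\mu(z)\|^{4m}\ge\operatorname{tr}\pi^\mu\big((z^*z)^{2m}\big)\longrightarrow(z^*z)^{2m}(e)=\|(z^*z)^m\|_2^2
\]
in probability, uniformly over $\mathcal{Y}_n$. By \eqref{eq:haagerup}, $\|(z^*z)^m\|_2^{1/(2m)}\to\|z\|_{\red}$ as $m\to\infty$. Choosing $m$ large gives the lower bound.

\emph{Tensor powers.} The representation $(\C^n)^{\otimes k}$ is a direct sum of copies of $\C^{[n]_j}=M^{(n-j,1^j)}$ with $1\le j\le k$. By \S\ref{sec:Sn}, its constituents $V^\mu$ have $\mu_1\ge n-k$. So, for $k\le n^\alpha$, $\pi_{n,k}$ is a non--empty direct sum of representations $\pi^\mu$ with $\mu\in\mathcal{Y}_n$. The norm in a direct sum is the largest of the norms in the summands.
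\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The $S_n$--invariant vectors in $\C^{[n]_{k_n}}$ are the constants. As above, their orthogonal complement is a sum of representations $V^\mu$ with $\mu\in\mathcal{Y}_n$. Apply \eqref{eq:upper} to $z_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Choose $\alpha<\alpha'<\frac1{12}$ and put $j=\lfloor n^{\alpha'}\rfloor$, with $n$ large. Suppose first that the first row of $\mu$ is at least as long as its first column, so that $\mu_1\ge\sqrt n\ge2j$. If $n-\mu_1\ge j$, then $\mu$ contains a diagram $\nu$ with $2j$ boxes in the first row and $j$ below it. In a standard tableau of shape $\nu$, we may begin the first row with $1,\dots,j$ and complete that row with any $j$ of the other $2j$ entries. Hence $d_\mu\ge d_\nu\ge\binom{2j}j\ge2^j>C\exp(n^\alpha)$.

So each representation in the corollary is $\rho^\mu$ or $\sgn\otimes\rho^\mu$ for some $\mu$ with $1\le n-\mu_1\le n^{\alpha'}$. Tensoring with $\sgn$ amounts to replacing $z$ by $z^\omega=\sum_w\omega(w)z(w)w$, where $\omega=\sgn\circ\phi_n$ is one of the $2^r$ homomorphisms $F_r\to\{\pm1\}$. Multiplication by $\omega$ on $\ell^2(F_r)$ conjugates $z$ to $z^\omega$, so $\|z^\omega\|_{\red}=\|z\|_{\red}$. Apply Theorem \ref{thm:strong}, with $\alpha'$, to these $2^r$ elements.
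\end{proof}

\section{Proof of Theorems \ref{thm:word} and \ref{thm:poly}}\label{sec:word}

\subsection{Overview of proof}

Fix $k\ge1$, $\lambda\vdash k$ and a cyclically reduced word
\[
w=s_\ell\cdots s_2s_1,\qquad s_i\in\{x_1^{\pm1},\dots,x_r^{\pm1}\},\qquad\ell\ge1.
\]
For $n\ge2k$ and $\phi\in\hom(F_r,S_n)$, we follow the \emph{trajectories} of the points $1,\dots,k$ as $w$ is read:
\[
v(a,i)=\phi(s_i\cdots s_1)(a),\qquad a\in[k],\quad0\le i\le\ell.
\]
We call $(a,i)$ a \emph{visit} to the point $v(a,i)$. Let
\[
U=\{v(a,i):a\in[k],\ 0<i<\ell\}
\]
be the set of points visited at intermediate times.

We need to gain $2k$ powers of $n$. In \S\ref{sec:integration}, a cancellation shows that we may assume $U$ contains $k$ points of a fixed finite set $Y$. This gains $k$ powers. In \S\ref{sec:bound}, we show that for a suitable cyclic rotation of a non--power $w$, the trajectories always cross at least $|U|+k$ distinct edges. This gains the other $k$.

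\subsection{Combinatorial integration}\label{sec:integration}

Let $T$ be the tableau of shape $\lambda^+(n)$ with $k+1,\dots,n$ in order along the first row, and $1,\dots,k$ below it in an arrangement independent of $n$. The entries of its first $\lambda_1$ columns form the set $Y=[k+\lambda_1]$. All other columns are single boxes, so the column group $H$ is a group of permutations of $Y$. For $\sigma\in S_n$, put
\[
\psi(\sigma)=\langle e_T,\sigma\{T\}\rangle.
\]
Thus $\psi(\sigma)=\sgn(h)$ if $\sigma\{T\}=h\{T\}$ for some $h\in H$, and $\psi(\sigma)=0$ otherwise. For example, if $k=1$, then $\psi(\sigma)=\mathbf{1}_{\sigma(1)=1}-\mathbf{1}_{\sigma(1)=2}$. Two properties are immediate.
\begin{itemize}
\item $\psi(\sigma)=0$ unless $\sigma([k])\subseteq Y$. In that case $\psi(\sigma)$ depends only on the restriction $\sigma:[k]\to Y$, and not on $n$.
\item $\psi(h\sigma)=\sgn(h)\psi(\sigma)$ for $h\in H$.
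\end{itemize}

\begin{lem}\label{lem:psi}
We have $\theta_{\lambda,n}(w)=\E\left[\psi(\phi_n(w))\right]$.
\end{lem}

\begin{proof}
The law of $\phi_n(w)$ is conjugation invariant, so $A=\E[\phi_n(w)^{-1}]$ is central in $\C[S_n]$. By Schur's lemma it acts on $V^{\lambda^+(n)}$ as a scalar. Taking traces shows that this scalar is $\theta_{\lambda,n}(w)$. Since $\langle e_T,\{T\}\rangle=1$,
\[
\theta_{\lambda,n}(w)=\langle Ae_T,\{T\}\rangle=\E\,\langle e_T,\phi_n(w)\{T\}\rangle.\qedhere
\]
\end{proof}

\begin{defn}
A homomorphism $\phi$ is \emph{good} if $v(a,\ell)\in Y$ for all $a\in[k]$, and no column of $T$ contains two points of $Y\setminus U$.
\end{defn}

Since $Y$ has $k+\lambda_1$ points and meets $\lambda_1$ columns,
\begin{equation}\label{eq:hit}
|U\cap Y|\ge k\qquad\text{for every good }\phi.
\end{equation}

\begin{lem}\label{lem:cancel}
We have $\theta_{\lambda,n}(w)=\E\left[\psi(\phi_n(w))\,\mathbf{1}_{\phi_n\text{ is good}}\right]$.
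\end{lem}

\begin{proof}
Consider those $\phi$ for which some column contains two points of $Y\setminus U$. Let $h\in H$ be the transposition of the lexicographically first such pair. Then $h$ depends only on $U$, and fixes $U$ pointwise. Write $s=s_\ell$, and define $\phi'$ by
\[
\phi'(s)=h\phi(s),\qquad\phi'(s^{-1})=\phi(s^{-1})h,
\]
leaving the other generators unchanged.

We claim that $\phi$ and $\phi'$ have the same trajectories up to time $\ell-1$. Suppose they agree up to time $i-1$, where $1\le i<\ell$. If $s_i=s$, then they agree at time $i$ because $h$ fixes $v(a,i)\in U$. If $s_i=s^{-1}$, then $i\ge2$ since $w$ is cyclically reduced, and they agree at time $i$ because $h$ fixes $v(a,i-1)\in U$. Any other letter acts in the same way under $\phi$ and $\phi'$. This proves the claim.

So $\phi'$ has the same set $U$ as $\phi$, and $\phi\mapsto\phi'$ is an involution. At the last step we get $\phi'(w)=h\phi(w)$ on $[k]$, whence $\psi(\phi'(w))=-\psi(\phi(w))$. The total contribution of these $\phi$ to Lemma \ref{lem:psi} is therefore zero. Any other $\phi$ that is not good has $\psi(\phi(w))=0$.
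\end{proof}

\subsection{Graphical interpretation}\label{sec:patterns}

The trajectories are paths in the Schreier graph of $\phi$ on $[n]$. \emph{Step} $i$ of trajectory $a$ joins the visits $(a,i-1)$ and $(a,i)$. It crosses an $x_j$--edge forwards if $s_i=x_j$, and backwards if $s_i=x_j^{-1}$. Let $\nE_j\le k\ell$ be the number of distinct $x_j$--edges crossed by the $k$ trajectories, and put
\[
\nE=\nE_1+\dots+\nE_r,\qquad\nV=|U\setminus Y|.
\]

The \emph{pattern} of $\phi$ is the array $(v(a,i))_{a,i}$, taken up to renaming the entries that lie outside $Y$. The pattern determines $\nV$, the $\nE_j$, the value $\psi(\phi(w))$, and whether $\phi$ is good. Let $\mathcal{G}$ be the finite set of patterns of good homomorphisms, as $n$ ranges over all integers at least $2k$.

Let $\Gamma\in\mathcal{G}$ and $n\ge\max(2k,k\ell)$. All entries at times $0$ and $\ell$ lie in $Y$, so exactly $(n-|Y|)_{\nV}$ arrays with entries in $[n]$ have pattern $\Gamma$. Such an array occurs exactly when, for each $j$, the permutation $\phi(x_j)$ takes $\nE_j$ prescribed distinct values at $\nE_j$ prescribed distinct points. This has probability $\prod_j1/(n)_{\nE_j}$. So Lemma \ref{lem:cancel} becomes
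\begin{equation}\label{eq:patterns}
\theta_{\lambda,n}(w)=\sum_{\Gamma\in\mathcal{G}}\psi(\Gamma)\,\frac{(n-|Y|)_{\nV(\Gamma)}}{\prod_{j=1}^r(n)_{\nE_j(\Gamma)}}.
\end{equation}

\subsection{Obtaining the bound}\label{sec:bound}

From now on, assume that $w$ is not a proper power.

\subsubsection{Stackings}

Let $W$ be the labeled directed cycle spelling $w$. Its vertex set is $\mathbb{Z}/\ell\mathbb{Z}$. Its $i$th edge is labeled $x_j$ and runs from $i-1$ to $i$ if $s_i=x_j$, and from $i$ to $i-1$ if $s_i=x_j^{-1}$.

\begin{defn}
A function $f:\mathbb{Z}/\ell\mathbb{Z}\to\mathbb{R}$ is \emph{monotone} if, for any two edges $p\to p'$ and $q\to q'$ of $W$ with the same label, $f(p)-f(q)$ and $f(p')-f(q')$ are both negative, both zero or both positive. A \emph{stacking} is an injective monotone function.
\end{defn}

The next lemma is \cite[Lemma 3.4]{LW}. We give the argument of Louder and Wilton with their tower of cyclic covers rephrased as linear algebra.

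\begin{lem}\label{lem:stacking}
$W$ has a stacking.
\end{lem}

\begin{proof}
Constant functions are monotone. Choose a monotone $f$ taking as many values as possible, and suppose that it is not injective. Identify vertices of $W$ with the same value of $f$. Identify edges with the same label whose tails, and hence whose heads, have been identified. Call the resulting connected graph $\overline{W}$, and let it have $n_0<\ell$ vertices and $n_1$ edges.

Since $w$ is cyclically reduced, the two half--edges at a vertex of $W$ differ in label or in direction. So $W\to\overline{W}$ is locally injective, and every vertex of $\overline{W}$ has degree at least $2$. If all the degrees were $2$, this map would be a covering of a cycle of degree $\ell/n_0>1$, and $w$ would be a proper power. Hence $n_1>n_0$.

Consider the functions $g:\mathbb{Z}/\ell\mathbb{Z}\to\mathbb{R}$ for which $g(\text{head})-g(\text{tail})$ agrees on identified edges. They are cut out by $\ell-n_1$ linear equations, so they form a space of dimension at least $n_1$. The functions that are constant on each level set of $f$ form a space of dimension $n_0<n_1$. So we may choose $g$ in the first space but not in the second.

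For small $\delta>0$, the function $f+\delta g$ takes more values than $f$. It is also monotone. Indeed, let $p\to p'$ and $q\to q'$ have the same label. If $f(p)\ne f(q)$, then neither of the two signs changes. If $f(p)=f(q)$, then the edges are identified, so $g(p)-g(q)=g(p')-g(q')$. This contradicts the choice of $f$.
\end{proof}

Fix a stacking $f$. It orders the edges of $W$ with any given label, by comparing either their tails or their heads. Rotating $w$ cyclically only renumbers the vertices of $W$, and does not change $\theta_{\lambda,n}(w)$. \emph{We choose the rotation so that $f$ is smallest at the vertex $0=\ell$.}

\subsubsection{Counting edges}

\begin{lem}\label{lem:count}
For every $\phi$, we have $\nE\ge|U|+k$.
\end{lem}

\begin{proof}
If $\ell=1$, then $U$ is empty and $\nE=k$. So let $\ell\ge2$, and let $m$, with $0<m<\ell$, be the vertex at which $f$ is largest.

Call a visit $(a,i)$ with $0<i<\ell$ a \emph{top visit} if every other visit $(a',i')$ to the same point, with $0\le i'\le\ell$, has $f(i')<f(i)$. At any one time the $k$ trajectories are at distinct points, and $f$ is smallest at times $0$ and $\ell$. So every point of $U$ has exactly one top visit. Moreover, each of the $k$ visits $(a,m)$ is a top visit.

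For each top visit $(a,i)$, mark the adjacent steps that lead away from time $m$. That is, on trajectory $a$, mark step $i$ if $i\le m$, and mark step $i+1$ if $i\ge m$. No step is marked twice, and the visits at time $m$ mark two steps each. So exactly $|U|+k$ steps are marked. It remains to show that they cross distinct edges.

Suppose that a marked step and a different step cross the same edge of the Schreier graph. They correspond to edges of $W$ with the same label. At one end of the common edge, either its head or its tail, the marked step makes a top visit. At that same end, the other step makes a visit to the same point. This is a different visit, since otherwise the two steps would be consecutive and $w$ would not be reduced. So it has a smaller value of $f$. Hence the other step corresponds to a strictly lower edge of $W$ than the marked step does. If both steps were marked, each would be strictly lower than the other, which is impossible.
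\end{proof}

\subsection{Expected character as a ratio of polynomials in $\frac1n$}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Conjugate $w$ so that it is cyclically reduced, of length $\ell\le q$, and rotated as in \S\ref{sec:bound}. By Lemma \ref{lem:count} and \eqref{eq:hit}, every $\Gamma\in\mathcal{G}$ satisfies
\[
\nV=|U|-|U\cap Y|\le(\nE-k)-k=\nE-2k.
\]
Formula \eqref{eq:patterns} applies for $n\ge D$, because $D=rkq\ge\max(2k,k\ell)$. Multiply it by $\big((n)_{kq}\big)^r=n^DQ(1/n)$. Since each $\nE_j\le kq$, every term becomes a real polynomial in $n$ of degree at most $D+\nV-\nE\le D-2k$. Dividing by $n^D$ shows that $Q(1/n)\,\theta_{\lambda,n}(w)$ is a linear combination of $n^{-2k},\dots,n^{-D}$, with real coefficients independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:word}]
By Theorem \ref{thm:poly}, $\theta_{\lambda,n}(w)=O(n^{-2k})$. By \eqref{eq:dim}, the expected character $d_{\lambda^+(n)}\theta_{\lambda,n}(w)$ is $O(n^{-k})$, and $n^{-k}\le1/d_{\lambda^+(n)}$.
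\end{proof}

\end{document}
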